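\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\En}{\mathscr E}
\newcommand{\dist}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of a generalized Goresky-Klapper conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 2$ and let $p\geq 10^7n^6\log^8p$ be prime. We show that if a permutation $f(x)=Ax^k$ mod $p$ of $\{1,\ldots,p-1\}$ sends one residue class mod $n$ into another, then $f(x)=\pm x$, or $n$ is odd and $f(x)=\pm x^{(p+1)/2}$. This was known for $p\geq 9\cdot 10^{34}n^{92/3}$ as a consequence of bounds for binomial exponential sums. Our proof needs only Parseval's identity, the Cauchy-Schwarz inequality and the quadratic Gauss sum.
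\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $A$ and $k$ be integers with
\begin{equation}\label{range}
p\nmid A,\qquad 1\leq k<p-1,\qquad \gcd(k,p-1)=1.
\end{equation}
Then $k$ is odd, and
$$ f(x)=Ax^k \text{ mod } p $$
permutes $\{1,2,\ldots,p-1\}$. An integer $n\geq 2$ splits this set into the classes
$$ I_j=\{x\; :\; 1\leq x\leq p-1,\; x\equiv j \text{ mod } n\},\qquad j=0,\ldots,n-1. $$

In their work on decimations of $\ell$-sequences, Goresky \& Klapper \cite{GK} were led to conjecture that for $p>13$ only the identity among these maps preserves the even residues. Bourgain, Cochrane, Paulhus and Pinner \cite{BCPP} confirmed this for large $p$, and Cochrane and Konyagin \cite{CK} for every $p>13$. The question for general $n$ was taken up by Alsulmi, Cochrane, Mossinghoff, Pigno, Pinner, Richardson and Thompson \cite{PartI}. In their terminology, $f$ is of \textbf{Type (iii)} if $f(I_i)\subseteq I_j$ for some $i$ and $j$.

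Some Type (iii) maps occur for arbitrarily large $p$. The maps $\pm x$ are examples for every $n$. If $n$ is odd, the class $I_i$ with $2i\equiv p$ mod $n$ is closed under $x\mapsto p-x$, so for $p\equiv 1$ mod $4$ it is also preserved by $\pm x^{(p+1)/2}$. The main result of \cite{PartI}, its Theorem 1.2, is that there are no other examples once $p\geq 9\cdot 10^{34}n^{92/3}$. We give a simpler proof, which also lowers the threshold to $O(n^6\log^8n)$.

\begin{theorem}\label{main}
Suppose that $n\geq 2$, that $A$ and $k$ satisfy \eqref{range}, and that
\begin{equation}\label{size}
p\geq 10^7\, n^6\log^8p.
\end{equation}
If $f(I_i)\subseteq I_j$ for some $i,j$, then either $f(x)=\pm x$ mod $p$, or $n$ is odd and $f(x)=\pm x^{(p+1)/2}$ mod $p$.

In particular, this conclusion holds whenever $p\geq 9\cdot 10^{34}\,n^{92/3}$.
\end{theorem}

The proof in \cite{PartI} divides according to the size of $d=\gcd(k-1,p-1)$. For small $d$ it depends on the bound of Cochrane and Pinner \cite{CP},
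$$ \Big|\sum_{x \text{ mod } p}e^{2\pi i(ax^k+bx)/p}\Big|\leq 1+d+2.292\,p^{89/92},\qquad p\nmid ab. $$
Behind this lies a difficult power-saving estimate, originating in \cite{BCPP}, for the number of solutions of
\begin{equation}\label{system}
x_1+x_2\equiv x_3+x_4,\qquad x_1^k+x_2^k\equiv x_3^k+x_4^k \text{ mod } p;
\end{equation}
see Shparlinski and Voloch \cite{SV} for an account and for later bounds. Large $d$ is handled with multiplicative characters and a case analysis of linear maps, and $\pm x^{(p+1)/2}$ with Hummel's theorem \cite{Hummel} on consecutive nonresidues. The sequel \cite{PartII}, which asks when $f(I_i)$ meets every class, follows the same division.

We use none of these results, and $d$ plays no role. Instead of bounding the number of solutions of \eqref{system}, we look at all linear relations among $x_1^k,\ldots,x_4^k$ at once. Two independent relations rarely hold together, for the trivial reason that two hyperplanes in four dimensions meet in a plane. It follows that a Type (iii) map must satisfy
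$$ x_1^k\pm x_2^k\pm x_3^k\pm x_4^k\equiv 0 \text{ mod } p $$
for \emph{almost all} solutions of $x_1+x_2\equiv x_3+x_4$. From so strong a conclusion it is easy to deduce that $x^k\equiv\pm x$ for every $x$. The method does not give the equidistribution results of \cite{PartI}, nor does it reach the small primes treated for $n=2$ in \cite{CK}.

Several of the tools are borrowed. Fourth moments and averaging over dilations were applied to this problem in \cite{BCPP}. The second moment estimate in Section \ref{secquad} is a weighted form of the Chung-Erd\H{o}s inequality \cite{CE}. Extracting a single dominant Fourier coefficient, as in Section \ref{secexp}, is a standard step in linearity testing \cite{BCHKS}. The Gauss sum estimate in Section \ref{secproof} is the quadratic case of one used for \cite[Theorem 4.1]{PartI}.

Section \ref{secfourier} contains the facts we need about a single class. The displayed relation is obtained in Section \ref{secquad}, the exponent $k$ is determined in Section \ref{secexp}, and Theorem \ref{main} is proved in Section \ref{secproof}. We assume \eqref{range} and \eqref{size} throughout.

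\section{Fourier coefficients of a residue class}\label{secfourier}

We work in $\Zp$, the integers mod $p$, on which $x\mapsto x^k$ and $f$ are bijections. Write $e_p(x)=e^{2\pi ix/p}$, and $\dist{x}$ for the distance from $x$ to the nearest multiple of $p$. For $h:\Zp\to\mathbb R$ put
$$ \hat h(u)=\frac1p\sum_{x}h(x)e_p(-ux),\qquad \|h\|^2=\frac1p\sum_x h(x)^2=\sum_u|\hat h(u)|^2. $$
Let $Q$ be the set of $p^3$ solutions $\mathbf x\in\Zp^4$ of $x_1+x_2=x_3+x_4$. By orthogonality, the additive energy of $h$ is
\begin{equation}\label{energy}
\En(h):=\frac1{p^3}\sum_{\mathbf x\in Q}h(x_1)h(x_2)h(x_3)h(x_4)=\sum_u|\hat h(u)|^4.
\end{equation}
Let $V$ be the set of vectors $\mathbf v=(1,v_2,v_3,v_4)\in\Zp^4$ with nonzero entries, let $V_0$ consist of the eight vectors $(1,\pm1,\pm1,\pm1)$, and define
$$ c_h(\mathbf v)=\sum_{t\neq 0}\hat h(t)\hat h(tv_2)\hat h(tv_3)\hat h(tv_4),\qquad \mathbf v\in V. $$

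Each class is an arithmetic progression with difference $n$, having $\lfloor (p-1)/n\rfloor$ or $\lceil (p-1)/n\rceil$ terms. By \eqref{size} this number lies between $0.99p/n$ and $p/2$. Fix a class $Y=I_j$, with characteristic function $1_Y$, and set
$$ N=|Y|,\qquad G=1_Y-\frac Np,\qquad M=\En(G),\qquad \gamma=\frac1{200n^3}. $$
Then $\hat G(0)=0$ and $M\leq \En(1_Y)\leq (N/p)^3\leq 1/8$. For $u\neq0$, summing a geometric series gives $|\hat G(u)|\leq 1/(2\dist{nu})$, so that
\begin{equation}\label{l1}
\sum_u|\hat G(u)|\leq\sum_{m=1}^{(p-1)/2}\frac1m\leq \log p.
\end{equation}
Since $N<p/2$ we also have
\begin{equation}\label{tent}
T(x):=|Y\cap(Y+nx)|=\max\{N-\dist{x},0\}.
\end{equation}

\begin{lemma}\label{gap}
We have $|c_G(\mathbf v)|\leq M$ for all $\mathbf v\in V$, and $|c_G(\mathbf v)|\leq M-\gamma$ for $\mathbf v\in V\setminus V_0$. In particular $\gamma\leq M$.
\end{lemma}

\begin{proof}
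Put $a(t)=|\hat G(t)|^2$, so that $M=\sum_t a(t)^2$. For $r\neq0$ let
$$ D(r)=\sum_t\big(a(t)-a(rt)\big)^2=2M-2\sum_ta(t)a(rt). $$
By the arithmetic-geometric mean inequality,
$$ |c_G(\mathbf v)|\leq\frac12\sum_t\big(a(t)a(tv_2)+a(tv_3)a(tv_4)\big)=M-\frac{D(v_2)+D(v_4/v_3)}4. $$
As $c_G$ is symmetric in $v_2,v_3,v_4$, it suffices to prove $D(r)\geq4\gamma$ for $r\neq0,\pm1$.

We have $\hat T(nt)=p\,a(t)$ for $t\neq0$, so Parseval's identity gives
$$ D(r)=\frac1{p^3}\sum_x\big(T(x)-T(rx)\big)^2. $$
At least $3N/2-1$ residues $x$ have $\dist{x}\leq 3N/4$. Discard those for which $\dist{(r-1)x}<N/4$ or $\dist{(r+1)x}<N/4$. Since $r\pm1\neq0$, this removes at most $2(N/2+1)$ residues, and leaves at least $N/2-3\geq N/3$. For each remaining $x$ the numbers $\dist{x}$ and $\dist{rx}$ differ by at least $N/4$, and $T(x)\geq N/4$. Hence $|T(x)-T(rx)|\geq N/4$ by \eqref{tent}, and
\[ D(r)\geq\frac1{48}\Big(\frac Np\Big)^3\geq\frac{0.99^3}{48n^3}>\frac1{50n^3}=4\gamma. \qedhere \]
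\end{proof}

\section{Type (iii) maps and additive quadruples}\label{secquad}

For $\mathbf v\in V$ let
$$ F_{\mathbf v}(\mathbf x)=x_1^k+v_2x_2^k+v_3x_3^k+v_4x_4^k, $$
and let $P(\mathbf v)$ be the proportion of $\mathbf x\in Q$ with $F_{\mathbf v}(\mathbf x)=0$.

\begin{lemma}\label{expand}
Suppose that $g:\Zp\to\mathbb R$ has $\hat g(0)=0$, and that $h(x)=g(Bx^k)$ with $B\neq0$. Then
$$ \En(h)=\sum_{\mathbf v\in V}c_g(\mathbf v)\left(P(\mathbf v)-\frac{1-P(\mathbf v)}{p-1}\right). $$
\end{lemma}

\begin{proof}
Insert the Fourier expansion of $g$ into each factor in \eqref{energy}. Every vector of four nonzero frequencies is uniquely $t\mathbf v$ with $t\neq0$ and $\mathbf v\in V$, so
$$ \En(h)=\sum_{\mathbf v\in V}\sum_{t\neq0}\hat g(t)\hat g(tv_2)\hat g(tv_3)\hat g(tv_4)\cdot\frac1{p^3}\sum_{\mathbf x\in Q}e_p\big(tBF_{\mathbf v}(\mathbf x)\big). $$
For $\lambda\neq0$, the substitution $\mathbf x\mapsto\lambda\mathbf x$ permutes $Q$ and multiplies $F_{\mathbf v}$ by $\lambda^k$, which can be any nonzero residue. The sum over $Q$ is therefore the same for all $t\neq0$, and we may replace its summand by the average over $t\neq 0$. That average is $1$ when $F_{\mathbf v}(\mathbf x)=0$ and $-1/(p-1)$ otherwise.
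\end{proof}

\begin{theorem}\label{almostall}
If $f(I_i)\subseteq I_j$ for some $i,j$, then
$$ \sigma:=\sum_{\mathbf v\in V_0}P(\mathbf v)\geq 0.992. $$
\end{theorem}

\begin{proof}
Keep the notation of Section \ref{secfourier} for $Y=I_j$, and put
$$ b(\mathbf v)=|c_G(\mathbf v)|,\qquad S=\sum_{\mathbf v\in V}b(\mathbf v)P(\mathbf v),\qquad \eta=\frac{\log^8p}p. $$
By \eqref{l1} we have $\sum_{\mathbf v}b(\mathbf v)\leq\log^4p$, and \eqref{size} says that $\eta\leq\gamma^2/250$.

\vspace{1ex}
\noindent
{\bf First Moment.} The set $W=f^{-1}(Y)$ has $N$ elements, so by \eqref{energy}
$$ \En(G\circ f)-M=\En(1_W)-\En(1_Y). $$
Now $W$ contains $I_i$, which contains a translate of the first $N-1$ terms of $Y$. Translation preserves $Q$, and the last term of $Y$ occurs in at most $4N^2\leq p^2$ elements of $Q\cap Y^4$. Thus $\En(G\circ f)\geq M-1/p$, and Lemma \ref{expand} gives
\begin{equation}\label{first}
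S\geq M-\frac1p-\frac{\log^4p}{p-1}\geq M-\eta.
\end{equation}

\noindent
{\bf Second Moment.} Distinct $\mathbf v,\mathbf v'\in V$ are linearly independent. Since $x\mapsto x^k$ is a bijection, the system $F_{\mathbf v}=F_{\mathbf v'}=0$ has exactly $p^2$ solutions in $\Zp^4$, and so holds on a proportion at most $1/p$ of $Q$. The function
$$ Z(\mathbf x)=\sum_{\mathbf v\,:\,F_{\mathbf v}(\mathbf x)=0}b(\mathbf v) $$
has mean $S$ on $Q$, so the Cauchy-Schwarz inequality gives
$$ S^2\leq\frac1{p^3}\sum_{\mathbf x\in Q}Z(\mathbf x)^2\leq\sum_{\mathbf v\in V}b(\mathbf v)^2P(\mathbf v)+\eta. $$
By Lemma \ref{gap}, $b^2\leq(M-\gamma)b$ on $V\setminus V_0$, while $b^2\leq Mb\leq(M-\gamma)b+\gamma M$ on $V_0$. Hence
\begin{equation}\label{second}
S^2\leq(M-\gamma)S+\gamma M\sigma+\eta.
\end{equation}

Since $\eta\leq\gamma\leq M\leq1/8$, we obtain from \eqref{first} and \eqref{second}
$$ \gamma M\sigma+\eta\geq S(S-M+\gamma)\geq(M-\eta)(\gamma-\eta)\geq\gamma M-\eta. $$
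Therefore $\sigma\geq1-2\eta/\gamma^2\geq 0.992$.
\end{proof}

\section{Reduction to $k=1$ or $(p+1)/2$}\label{secexp}

\begin{theorem}\label{exponent}
If $\sigma\geq0.992$, then $k=1$ or $k=(p+1)/2$.
\end{theorem}

\begin{proof}
Let $C(x)=e_p(x)+e_p(-x)$ and $h(x)=C(x^k)$. Since $c_C$ equals $2$ on $V_0$ and vanishes elsewhere, Lemma \ref{expand} gives
$$ \sum_u|\hat h(u)|^4\geq2\Big(\sigma-\frac8{p-1}\Big)\geq1.98. $$
But $\sum_u|\hat h(u)|^2=\|h\|^2=2$ and $\hat h(0)=0$, so $|\hat h(t)|\geq0.99$ for some $t\neq0$. As $h$ is real and even, $\hat h(t)=\hat h(-t)$ is real. Let $\ve$ be its sign, and put $g(x)=\ve C(tx)$. Then
\begin{equation}\label{close}
\|h-g\|^2=4-4|\hat h(t)|\leq\frac1{25}.
\end{equation}

Fix $1\leq m\leq p-2$, and consider
$$ \Lambda(h)=\frac1p\sum_xh(x)\,h(mx)\,h\big((m+1)x\big), $$
with $\Lambda(g)$ defined in the same way. Both $h$ and $g$ are bounded in absolute value by $2$ and have norm $\sqrt2$, and dilation preserves the norm. Changing one factor at a time, we get from \eqref{close} and the Cauchy-Schwarz inequality
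$$ |\Lambda(h)-\Lambda(g)|\leq3\cdot\frac15\cdot\sqrt2\cdot2<2. $$
By orthogonality, $|\Lambda(g)|$ counts the choices of signs with $\pm1\pm m\pm(m+1)=0$ in $\Zp$, and so is at least $2$. Hence $\Lambda(h)\neq0$. In the same way $\Lambda(h)$ counts the choices of signs with $\pm1\pm m^k\pm(m+1)^k=0$. Thus, for some signs depending on $m$,
\begin{equation}\label{step}
(m+1)^k=\pm m^k\pm1.
\end{equation}

We deduce by induction that $x^k=\pm x$ for every $x$. This is clear for $x=0,1$. If it holds for $m-1$ and $m$, where $1\leq m\leq p-2$, then by \eqref{step} $(m+1)^k$ is $\pm(m+1)$ or $\pm(m-1)$. In the second case $(m+1)^k=(\pm(m-1))^k$, so $m+1=\pm(m-1)$, which is impossible as $p\nmid 2m$. This completes the induction.

So $x^{2(k-1)}=1$ for all $x\neq0$. Hence $p-1$ divides $2(k-1)$, and the result follows from \eqref{range}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

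\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $f(X)\subseteq Y$, where $X=I_i$ and $Y=I_j$. By Theorems \ref{almostall} and \ref{exponent}, $k=1$ or $(p+1)/2$.

Suppose first that $k=(p+1)/2$, so that $f(x)=\chi(x)Ax$ with $\chi$ the Legendre symbol. The set $-Y$ is the class of $p-j$ mod $n$, so it either equals $Y$ or is disjoint from $Y$. If it is disjoint, then $\chi(x)\big(G(Ax)-G(-Ax)\big)=1$ for all $x\in X$, and
$$ |X|=\sum_x\chi(x)1_X(x)\big(G(Ax)-G(-Ax)\big). $$
Expand $1_X$ and $G$ in Fourier series. Applying \eqref{l1} to both classes, together with the Gauss sum bound $|\sum_x\chi(x)e_p(ux)|\leq\sqrt p$, valid for every $u$, we get
$$ 0.99p/n\leq|X|\leq2\sqrt p\,(1+\log p)\log p, $$
contrary to \eqref{size}. So $Y=-Y$. Then $2j\equiv p$ mod $n$, which forces $n$ to be odd, and moreover $AX\subseteq Y$.

When $k=1$ the inclusion $AX\subseteq Y$ is the hypothesis. In both cases, therefore,
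$$ T(Am)\geq|X\cap(X+nm)|\geq N-1-m,\qquad m=1,2. $$
By \eqref{tent} this means that $\dist{A}\leq2$ and $\dist{2A}\leq3$, so $A\equiv\pm1$ mod $p$, as required.

It remains to check that $p\geq9\cdot10^{34}n^{92/3}$ implies \eqref{size}. For such $p$ we have $n^6\leq p^{1/5}$. Also $10^7\log^8p\leq p^{4/5}$, since this holds at $10^{34}$ and $x^{4/5}/\log^8x$ increases for $x>e^{10}$. Multiplying the two inequalities gives \eqref{size}.
\end{proof}

\end{document}
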